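\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title[Two quadrics and the Hitchin morphism: a short proof]
{Intersection of two quadrics: the Hitchin morphism as a cofactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti, H\"oring and Liu proved that the Lagrangian fibration on the
cotangent bundle of a smooth intersection of two quadrics is a Hitchin
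morphism for twisted $\Spin$-bundles. We give a short proof of their theorem,
in every dimension. An invariant Higgs field descends to a skew form on a
vector bundle over $\PP^1$, and for degree reasons such a form is just a
cotangent vector. Its characteristic polynomial has a single non-trivial
coefficient, which is the cofactor that defines the fibration.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of P.~Newstead \cite{New68}, a smooth intersection of two quadrics
in $\PP^5$ parametrises the stable rank two bundles with a fixed determinant of
odd degree on a curve of genus two. Its cotangent bundle therefore carries the
integrable system of N.~Hitchin \cite{Hit87}. Beauville, Etesse, H\"oring, Liu
and Voisin found such a system in every dimension:

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.1]{BEHLV}}]
\label{thm:BEHLV}
For a smooth complete intersection of two quadrics $X\subset\PP^{n+2}$ with
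$n\geq 2$, the space $H^0(X,S^2T_X)$ has dimension $n$, and the evaluation map
\[
\Phi_X\colon T^*X\longrightarrow H^0(X,S^2T_X)^*
\]
is a surjective Lagrangian fibration.
\end{theorem}

They asked for a modular interpretation of $\Phi_X$ when $n\geq 4$. Benedetti,
H\"oring and Liu \cite{BHL} provided one, based on S.~Ramanan's description of
$X$ as a moduli space \cite{Ram81}. The purpose of this note is to derive their
results from a local computation at the Weierstrass points and the expansion
of one determinant.

\subsection{General background}

We work over $\CC$. Let $(F,q)$ be an oriented orthogonal bundle of rank $2g$
on a smooth projective curve $C$. A \emph{Higgs field} is a map
$\theta\colon F\to F\otimes K_C$ that is skew for $q$, or equivalently a
section of $\wedge^2F\otimes K_C$. The Hitchin morphism sends it to
\begin{equation}\label{eq:hitchin}
\bigl(\tr(\wedge^2\theta),\dots,\tr(\wedge^{2g-2}\theta),\Pf(\theta)\bigr)
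\in\bigoplus_{k=1}^{g-1}H^0(C,K_C^{2k})\oplus H^0(C,K_C^g).
\end{equation}
A \emph{twisted $\Spin_{2g}$-bundle} is a principal bundle under the special
Clifford group whose spinor norm is a fixed line bundle of odd degree. It has
an associated oriented orthogonal bundle, and the Higgs fields of the two are
the same.

\subsection{Odd dimensional case}\label{ss:intro-odd}

Let $g\geq 2$, and let $X\subset\PP^{2g+1}$ be cut out by
\[
q_1=\sum_j x_j^2,\qquad q_2=\sum_j\lambda_jx_j^2,
\]
where $\lambda_0,\dots,\lambda_{2g+1}$ are distinct. Put
$f(t)=\prod_j(t-\lambda_j)$. Let $\pi\colon C\to\PP^1$ be the double cover
branched along $\Delta=\sum_j r_j$, where $r_j$ is the point $t=\lambda_j$.
We write $i$ for its involution, $p_j$ for the point above $r_j$, and
$p=p_{2g+1}$. A superscript $+$ denotes the $i$-invariant part.

Consider the moduli space of semistable twisted $\Spin_{2g}$-bundles on $C$
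with spinor norm $\pi^*\sO_{\PP^1}(g-1)\otimes\sO_C(p)$. Let $\cM$ be the
locus where $i$ lifts to the orthogonal bundle, with $(-1)$-eigenspaces of
dimension $1$ at $p_0,\dots,p_{2g}$ and of dimension $2g-1$ at $p$. Ramanan
constructed an isomorphism $X\cong\cM$. We recall it in
Theorem~\ref{thm:ramanan}, together with the orthogonal bundle $F$ that it
attaches to a point of $X$.

\begin{proposition}[{\cite[Proposition 1.3]{BHL}}]\label{prop:cotangent}
At every point $[x]$ of $X\cong\cM$ there is a canonical isomorphism
\[
T^*_{\cM,[x]}\longrightarrow H^0(C,\wedge^2F\otimes K_C)^+,
\qquad \xi\longmapsto\theta_\xi .
\]
\end{proposition}

The Hitchin morphism $h_{\cM}$ on $T^*\cM$ is obtained by applying
\eqref{eq:hitchin} to $\theta_\xi$. In the next statement $\Phi_X(\xi)$ is
regarded as a polynomial in $t$ of degree at most $\dim X-1$, see
\eqref{eq:Phi}.

\begin{theorem}[{\cite[Theorem 1.4]{BHL}}]\label{thm:odd}
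For every smooth complete intersection of two quadrics $X\subset\PP^{2g+1}$
with $g\geq2$:
\begin{enumerate}
\item The image of $h_{\cM}$ is
$H^0(C,K_C^2)^+\cong H^0(\PP^1,K_{\PP^1}^2(\Delta))\cong\CC^{2g-1}$.
\item The isomorphism $X\cong\cM$ identifies $h_{\cM}$ with $\Phi_X$. More
precisely,
\[
h_{\cM}(\xi)=\Bigl(-\Phi_X(\xi)\,\frac{dt^2}{f},\,0,\dots,0\Bigr)
\qquad\text{for all }\xi\in T^*X .
\]
\end{enumerate}
\end{theorem}

\subsection{Even dimensional case}

Every smooth complete intersection of two quadrics $Y\subset\PP^{2g}$ can be
written as $X\cap\{x_{2g+1}=0\}$ with $X$ as above. Put
$f_Y=f/(t-\lambda_{2g+1})$, and let $\cM^i\subset\cM$ be the fixed locus of
pull-back by $i$.

\begin{proposition}[{\cite[Proposition 1.5]{BHL}}]\label{prop:cotangent-even}
Ramanan's isomorphism restricts to $Y\cong\cM^i$, and at every point $[x]$ of
$Y$ there is a canonical isomorphism
\[
T^*_{\cM^i,[x]}\cong H^0(C,\wedge^2F\otimes K_C(-p))^+ .
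\]
\end{proposition}

Applying \eqref{eq:hitchin} to these Higgs fields defines $h_{\cM^i}$ on
$T^*\cM^i$.

\begin{theorem}[{\cite[Theorem 1.6]{BHL}}]\label{thm:even}
The isomorphism $Y\cong\cM^i$ identifies $h_{\cM^i}$ with $\Phi_Y$. More
precisely,
\[
h_{\cM^i}(\xi)=\Bigl(-\Phi_Y(\xi)\,\frac{dt^2}{f_Y},\,0,\dots,0\Bigr)
\qquad\text{for all }\xi\in T^*Y .
\]
\end{theorem}

\subsection{Earlier work and strategy}

In \cite{BHL} the cotangent space is determined by combining an equivariant
Riemann--Roch estimate with a non-degenerate pairing. The authors then discover
that the Higgs fields have rank at most two, study where they become nilpotent,
and compare divisors on $\PP^1$ for a general cotangent direction. In even
dimension they also use an orthogonal splitting of $F$ and explicit generators
of $H^0(X,S^2T_X)$.

The closest later work is \cite[\S\,7]{Hit25}. There Hitchin attaches an
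explicit matrix to each cotangent vector and turns it into a Higgs field on $C$
by a correspondence of U.~Bhosle \cite{Bho84}. He then relates it to a rank two
Gaudin system, which reproduces the coordinate formula of
\cite[Proposition 7.4]{BEHLV}. Our $\theta_\xi$ is Hitchin's field
(Remark~\ref{rem:hitchin}). His aim is to link two descriptions of the system,
and he does not reprove that these are all the invariant Higgs fields, nor
treat the even dimensional statements.

The idea of working with a degenerate quadratic bundle $N$ on $\PP^1$ belongs
to Ramanan and Bhosle, and the splitting of $N$ is taken from \cite{BHL}. What
we add is to treat a Higgs field as a \emph{skew form on $N$} rather than as an
endomorphism. The invariant Higgs fields are then exactly the maps
$\wedge^2N\to\sO_{\PP^1}(-1)$, with no condition at the branch points, and
these can be listed at sight. In a suitable frame such a form has only two
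non-zero entries, so its characteristic polynomial yields the very minor by
which $\Phi_X$ is defined. No dimension estimate, genericity argument or
coordinate formula for $\Phi_X$ is needed.

We quote two things, both already needed to formulate the theorems: Ramanan's
isomorphism, and the construction of $\Phi_X$ with Theorem~\ref{thm:BEHLV}.
In Section~\ref{s:pairings} we check that $\xi\mapsto\theta_\xi$ is the
isomorphism used in \cite{BHL}. We also show there that it is the one
prescribed by deformation theory.

\section{The intersection of two quadrics}

\begin{setup}\label{setup}
Let $n\geq2$ be of either parity, and let $U=\CC^{n+3}$ with basis
$e_0,\dots,e_{n+2}$. Define $q_1$, $q_2$, $f$ and $X\subset\PP^{n+2}$ by the
formulas of \S\,\ref{ss:intro-odd}. We use the same letters for quadratic forms
and their symmetric bilinear forms. Put $q_t=tq_1-q_2$, so that $\det q_t=f(t)$.

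Fix a vector $x\in U$ with $[x]\in X$, and set
\[
\widehat T=\{v\in U\mid q_1(x,v)=q_2(x,v)=0\},\qquad T=\widehat T/\CC x .
\]
We identify $v\in T$ with the tangent vector $[x+\varepsilon v]$ of $X$. The
forms $q_t$ descend to $T$. Since $X$ is smooth we can choose $w_1,w_2\in U$
with $q_a(x,w_b)=\delta_{ab}$.

A basis $v_1,\dots,v_n$ of $T$ is \emph{unimodular} if
$\det(x,v_1,\dots,v_n,w_1,w_2)=\pm1$. It is \emph{adapted} to $\xi\in T^*$ if
in addition $\xi(v_k)=0$ for $k<n$ and $\xi(v_n)=1$. Every $\xi\neq0$ has an
adapted basis.
\end{setup}

\subsection{Description of the morphism $\Phi_X$}

We recall the construction of \cite[\S\,3]{BEHLV}. The adjunction isomorphism
$K_X\cong\sO_X(1-n)$ gives a volume form on $T$, for which the unimodular bases
have volume $\pm1$. The cofactor matrix of $q_t|_T$ in such a basis is a
quadratic form on $T^*$, polynomial in $t$ of degree at most $n-1$. As $[x]$
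varies, its $n$ coefficients form a basis of $H^0(X,S^2T_X)$
\cite[Theorem 1.1 and Proposition 3.1]{BEHLV}. The target of $\Phi_X$ thus
becomes the space of polynomials of degree at most $n-1$, and in a basis
adapted to $\xi$ we have
\begin{equation}\label{eq:Phi}
\Phi_X(\xi)=\det\bigl(q_t(v_k,v_l)\bigr)_{1\leq k,l\leq n-1}.
\end{equation}
The roots of this polynomial are the members of the pencil that degenerate on
$\ker\xi$, in agreement with the identification used in
\cite[\S\,5.4]{BHL}.

\subsection{Description of the orthogonal bundles}\label{ss:bundles}

View $q_t$ as a form on $U\otimes\sO_{\PP^1}$ with values in
$\sO_{\PP^1}(\infty)$, and let $x^\perp$ be the kernel of $q_t(x,\cdot)$. Then
$q_t$ descends to
\[
N\coloneqq x^\perp/\sO_{\PP^1}x ,
\]
where it is non-degenerate away from the points $r_j$.

\begin{lemma}\label{lem:N}
Let $w=w_1+tw_2$. Then
\[
N=(T\otimes\sO_{\PP^1})\oplus\sO_{\PP^1}(-\infty)\,w .
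\]
If $v_1,\dots,v_n$ is unimodular, the Gram matrix $Q$ of $q_t$ in the frame
$v_1,\dots,v_n,w$ has determinant $-f$.
\end{lemma}

\begin{proof}
Write a local section of $U\otimes\sO_{\PP^1}$ as $v+c_1w_1+c_2w_2$, with $v$
in $\widehat T\otimes\sO_{\PP^1}$. It lies in $x^\perp$ if and only if
$c_2=tc_1$, which gives the splitting. The basis $x,v_1,\dots,v_n,w,w_2$ of $U$
has determinant $\pm1$, so the Gram matrix of $q_t$ in this basis has
determinant $f$. Its first row is $(0,\dots,0,-1)$. Expanding along the first
row and column gives $f=-\det Q$.
\end{proof}

From now on $n=2g-1$. The vector $e_j$ lies in the radical of $q_{\lambda_j}$
and is not proportional to $x$, so it defines a non-zero vector in the fibre
of $N$ at $r_j$. Choose a frame $a_1,\dots,a_{2g}$ of $N$ near $r_j$ with
$a_1(r_j)=e_j$, and a local coordinate $u$ at $p_j$ with $u^2=t-\lambda_j$. Let
$G\supset\pi^*N$ be the bundle on $C$ that equals $\pi^*N$ away from the points
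$p_j$ and has the frame
\begin{equation}\label{eq:frame}
a_1/u,\ a_2,\ \dots,\ a_{2g}
\end{equation}
near $p_j$. It does not depend on the choice of the $a_k$, and $i$ acts on it.
Since each $q_t(a_1,a_k)$ is divisible by $u^2$, and $f$ has simple roots,
$q_t$ extends to a non-degenerate form on $G$ with values in
$\pi^*\sO_{\PP^1}(\infty)$. Hence
\[
F\coloneqq G(-p),\qquad q\coloneqq q_t/(t-\lambda_{2g+1})
\]
is an orthogonal bundle. This is Ramanan's bundle: $G$ is the only sheaf
between $\pi^*N$ and $\pi^*(N^*(\infty))$ of colength one at every $p_j$, which
is the description given in \cite[\S\,4.2]{BHL}.

\begin{theorem}[{\cite[Theorem 3 and Proposition 5.6]{Ram81}}]
\label{thm:ramanan}
The bundle $(F,q)$ is semistable. There is an isomorphism $X\cong\cM$ under
which $(F,q)$ represents the orthogonal bundle associated with $[x]$, and
pull-back by $i$ corresponds to $x_{2g+1}\mapsto-x_{2g+1}$.
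\end{theorem}

\section{The odd dimensional case}

\subsection{Higgs fields as skew forms}

A Higgs field on $F$ is the same as a map $\theta\colon G\to G\otimes K_C$ that
is skew for $q_t$. As $q_t$ is non-degenerate on $G$, it is also the same as a
skew form
\[
\omega=q_t(\theta\,\cdot\,,\cdot)\colon\ \wedge^2G\longrightarrow
K_C\otimes\pi^*\sO_{\PP^1}(\infty),
\]
and $\theta$ is $i$-invariant if and only if $\omega$ is.

\begin{lemma}\label{lem:descent}
Pull-back of skew forms gives an isomorphism
\[
\Hom\bigl(\wedge^2N,K_{\PP^1}(\infty)\bigr)\cong
H^0(C,\wedge^2F\otimes K_C)^+ .
\]
The Higgs field given by $\omega$ vanishes at $p_j$ if and only if the linear
form $\omega(e_j,\cdot)$ on the fibre of $N$ at $r_j$ is zero.
\end{lemma}

\begin{proof}
Pull-back is a bijection between rational skew forms on $N$ and invariant
rational skew forms on $G$, so we only have to compare regularity. This is
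clear where $\pi$ is \'etale. Near $r_j$ write $\omega(a_k,a_l)=c_{kl}\,dt$.
Since $dt=2u\,du$, the entries of the pull-back in the frame \eqref{eq:frame}
are
\[
\omega(a_1/u,a_l)=2c_{1l}\,du,\qquad \omega(a_k,a_l)=2u\,c_{kl}\,du
\qquad(k,l\geq2).
\]
The $c_{kl}$ are even functions of $u$. So these entries are regular if and
only if all the $c_{kl}$ are regular. In that case they all vanish at $u=0$ if
and only if the $c_{1l}$ do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cotangent}]
We have $K_{\PP^1}(\infty)=\sO_{\PP^1}(-\infty)\,dt$, and Lemma~\ref{lem:N}
gives
\[
\wedge^2N=(\wedge^2T\otimes\sO_{\PP^1})\oplus
\bigl(T\otimes\sO_{\PP^1}(-\infty)\,w\bigr).
\]
The first summand has no non-zero map to $\sO_{\PP^1}(-\infty)\,dt$, and the
maps from the second one form the space $T^*$. By Lemma~\ref{lem:descent}, the
invariant Higgs fields therefore correspond bijectively to the $\xi\in T^*$,
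the field $\theta_\xi$ being given by the skew form
\begin{equation}\label{eq:omega}
\omega_\xi(v,v')=0,\qquad\omega_\xi(v,w)=\xi(v)\,dt\qquad(v,v'\in T).
\end{equation}
Another choice of $w_1,w_2$ changes $w$ by a vector of $T$ depending on $t$.
Replacing $x$ by $cx$ divides $w$ by $c$ and multiplies by $c$ the
representative $v$ of a given tangent vector. Neither affects $\omega_\xi$.
\end{proof}

\begin{remark}\label{rem:hitchin}
Lift $\xi$ to a linear form $(\xi_j)$ on $U$ that kills $x$. Then $\omega_\xi$
is induced by $\xi\wedge q_1(x,\cdot)\,dt$, so $\theta_\xi$ is induced by the
matrix with entries $(x_j\xi_k-\xi_jx_k)\,dt/(t-\lambda_j)$. This is the matrix
of \cite[\S\,7]{Hit25}. We will not use it.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:odd}}

We may assume $\xi\neq0$. Take a basis $v_1,\dots,v_n$ adapted to $\xi$. In the
frame $v_1,\dots,v_n,w$, the form $q_t$ has the matrix $Q$ of
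Lemma~\ref{lem:N}, and by \eqref{eq:omega} the form $\omega_\xi$ has the matrix
$J\,dt$, where
\[
J=\begin{pmatrix}0_{n-1}&0&0\\0&0&1\\0&-1&0\end{pmatrix}.
\]
As a polynomial in $s$, the determinant of $zQ-sJ$ has degree at most two, and
transposition shows that it is even. The coefficient of $s^2$ is the upper left
minor of size $n-1$ of $zQ$, which is $z^{n-1}\Phi_X(\xi)$ by \eqref{eq:Phi}.
Dividing by $\det Q=-f$ we obtain, on a dense open subset of $C$ and hence
everywhere,
\begin{equation}\label{eq:charpoly}
\det(z-\theta_\xi)=\frac{\det(zQ-J\,dt)}{\det Q}
=z^{2g}-\Phi_X(\xi)\,\frac{dt^2}{f}\,z^{2g-2}.
\end{equation}
Thus $\tr(\wedge^2\theta_\xi)=-\Phi_X(\xi)\,dt^2/f$, and the higher traces
vanish. Since $g\geq2$ we have $\det\theta_\xi=0$, so the Pfaffian vanishes
too. This is the formula in (2).

The map $P\mapsto-P\,dt^2/f$ is an isomorphism from the polynomials of degree
at most $2g-2$ onto $H^0(\PP^1,K_{\PP^1}^2(\Delta))$. Pull-back identifies the
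latter space with $H^0(C,K_C^2)^+$, because $dt^2/(t-\lambda_j)=4\,du^2$. So
$h_{\cM}$ is $\Phi_X$ followed by a linear isomorphism onto $H^0(C,K_C^2)^+$,
and (1) follows from the surjectivity of $\Phi_X$. \qed

\section{The even dimensional case}

Let $[x]\in Y=X\cap\{x_{2g+1}=0\}$, and write $e=e_{2g+1}$. We choose $w_1,w_2$
in the hyperplane $x_{2g+1}=0$, so that they also serve in Setup~\ref{setup}
for $Y$. The vector $e$ lies in $\widehat T$, and
\begin{equation}\label{eq:split}
T=T_Y\oplus\CC e,\qquad q_t(e,T_Y)=0,\qquad q_t(e,e)=t-\lambda_{2g+1},
\end{equation}
where $T_Y$ is the tangent space of $Y$ at $[x]$. This is the eigenspace
decomposition for the involution $x_{2g+1}\mapsto-x_{2g+1}$. We use it to
identify $T_Y^*$ with $\{\xi\in T^*\mid\xi(e)=0\}$.

\subsection{Proof of Proposition~\ref{prop:cotangent-even}}

As $[e]\notin X$, the fixed locus of the involution on $X$ is $Y$. Hence
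$Y\cong\cM^i$ by Theorem~\ref{thm:ramanan}. By \eqref{eq:omega}, the linear
form $\omega_\xi(e,\cdot)$ is zero on $T$ and takes the value $\xi(e)\,dt$ on
$w$. Lemma~\ref{lem:descent} now shows that $\theta_\xi(p)=0$ if and only if
$\xi(e)=0$. So $\xi\mapsto\theta_\xi$ maps $T_Y^*$ isomorphically onto
$H^0(C,\wedge^2F\otimes K_C(-p))^+$. \qed

\subsection{Proof of Theorem~\ref{thm:even}}

Let $0\neq\xi\in T_Y^*$. If $v_1,\dots,v_{n-1}$ is a basis of $T_Y$ adapted to
$\xi$, then $e,v_1,\dots,v_{n-1}$ is a basis of $T$ adapted to $\xi$. By
\eqref{eq:Phi} and \eqref{eq:split},
\[
\Phi_X(\xi)=(t-\lambda_{2g+1})\,\Phi_Y(\xi).
\]
Substituting this into Theorem~\ref{thm:odd} gives the stated formula. Finally,
$P\mapsto-P\,dt^2/f_Y$ is an isomorphism from the target of $\Phi_Y$, the
polynomials of degree at most $2g-3$, onto
$H^0(\PP^1,K_{\PP^1}^2(\Delta-r_{2g+1}))$. \qed

\section{Comparison of the pairings}\label{s:pairings}

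Proposition~\ref{prop:cotangent} amounts to the pairing
$(v,\theta_\xi)\mapsto\xi(v)$ between $T$ and the invariant Higgs fields. We
compare it with two other natural pairings. Rescaling a pairing by a non-zero
factor whose square is independent of $[x]$ only multiplies $h_{\cM}$ by a
constant, so it does not affect the identification with $\Phi_X$.

\subsection{The pairing of Benedetti, H\"oring and Liu}

In \cite[\S\S\,4.3 and 5.2]{BHL} the pairing is
$(v,\theta)\mapsto\theta(v)\in H^0(C,G\otimes K_C)^+$. Its target is identified
with $\CC x\subset U$ as in Ramanan's construction: one evaluates at the points
$p_j$, and applies isometries from the lines $(G\otimes K_C)^+_{p_j}$ to the
lines $\CC e_j$, which carry quadratic forms independent of $[x]$.

\begin{lemma}
This pairing is $(v,\theta_\xi)\mapsto c\,\xi(v)\,x$, where $c\neq0$ and $c^2$
does not depend on $[x]$.
\end{lemma}

\begin{proof}
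Let $\sigma=\sum_jx_je_j\,dt/(t-\lambda_j)$. Then
$q_t(\sigma,\cdot)=q_1(x,\cdot)\,dt$ vanishes on $\widehat T$ and takes the
value $dt$ on $w$. So $\theta_\xi(v)=\xi(v)\,\sigma$ by \eqref{eq:omega}. The
value of $\sigma$ at $p_j$ is $2x_j\,(e_j/u)\,du$, and $e_j/u$ has norm $1$.
The isometries therefore send $\sigma$ to $(c_jx_j)_j$, where each $c_j^2$ is
non-zero and independent of $[x]$. This vector lies in $\CC x$ for every $[x]$.
Taking a point with no zero coordinate shows that all the $c_j^2$ are equal.
\end{proof}

\subsection{Serre duality}

The following fact is not needed for the results above. It shows that
$\theta_\xi$ is the Higgs field that deformation theory attaches to $\xi$, even
where $F$ is not stable (compare \cite[Remark 5.5]{BHL}). The construction of
\S\,\ref{ss:bundles} works in families, so it has a Kodaira--Spencer map
$\kappa\colon T\to H^1(C,\wedge^2F)^+$.

\begin{proposition}
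The Serre pairing of $\kappa(v)$ and $\theta_\xi$ is $\xi(v)$ times a non-zero
constant independent of $[x]$.
\end{proposition}

\begin{proof}
Lift $v$ to $\widehat T$. For a rational section $s$ of $U\otimes\sO_{\PP^1}$
put
\[
A_s(a)=q_t(s,a)\,v-q_t(v,a)\,s .
\]
Take $s=-w_2$ on the chart $t\neq\infty$, and $s=w_1/t$ on the chart $t\neq0$.
In both cases $q_t(x,s)=1$. Hence $A_s$ is a regular skew endomorphism of
$U\otimes\sO_{\PP^1}$ on its chart, it sends $x$ to $v$, and it kills $e_j$
over $r_j$. The isometry $1+\varepsilon A_s$ therefore trivialises, over that
chart, the deformation of $G$ given by $x+\varepsilon v$. Up to a conventional
sign, $\kappa(v)$ is represented by the difference
$A_{w_1/t}-A_{-w_2}=A_{w/t}$, acting on $G$. By \eqref{eq:omega},
\[
\tr(A_{w/t}\,\theta_\xi)
=\frac{\omega_\xi(v,w)-\omega_\xi(w,v)}{t}=2\,\xi(v)\,\frac{dt}{t}.
\]
The class of the cocycle $\pi^*(dt/t)$ in $H^1(C,K_C)$ is non-zero, since its
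residues over $t=0$ add up to $2$.
\end{proof}

\end{document}
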